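\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Cyl}{\mathrm{Cyl}}

\begin{document}
\title{The length of a word in Wu's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu's formula represents the elements of $\pi_{n+1}(S^2)$ by words in a free group of rank $n$. We prove that, for $n\ge3$, a word of length $L$ represents an element whose order involves only primes of size $O(\log n\log L)$. Serre's element of order $p$ needs a word of length at least $4^{p-o(p)}$. The first bound extends to the loop groups of all rationally elliptic finite complexes.
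\end{abstract}

\section{Introduction}

Descriptions of homotopy groups by intersections of subgroups \cite{wu,em,mw,bm} raise the hope that elements of the homotopy groups of spheres can be written down and studied as words. Ellis and Mikhailov \cite[\S4]{em} list words for iterated Hopf maps, and Bartholdi and Mikhailov \cite{bm} give one for the $3$-torsion of $\pi_6(S^2)$. The general problem of presenting generators in this way is raised in \cite[\S4]{mik}. Here we show that torsion at a large prime can only be represented by extremely long words.

Let
$$F=F_n=\langle y_0,\ldots,y_n\mid y_0y_1\cdots y_n=1\rangle ,$$
and let $|w|$ be the length of $w\in F$ in the basis $y_1,\ldots,y_n$. Write $R_i$ for the normal closure of $y_i$, and set
$$R=R_0\cap\cdots\cap R_n,\qquad [[R]]=\prod_{\sigma}[R_{\sigma(0)},\ldots,R_{\sigma(n)}],$$
where $\sigma$ ranges over all permutations of $\{0,\ldots,n\}$. Wu's formula \cite{wu}, which is derived in \cite{em} from a colimit of classifying spaces, is
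$$\pi_{n+1}(S^2)\cong R/[[R]].$$
This group is finite for $n\ge3$. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $n\ge3$, let $w\in R$, and let $p$ be a prime dividing the order of $w$ in $R/[[R]]$. Then
\begin{equation}\label{one} p\le C\,\log n\,\log|w| .\end{equation}
If $n=2p-1$, then
\begin{equation}\label{two} |w|\ge\frac1{48p^3}\binom{2p}{p}-1 .\end{equation}
\end{theorem}

Inequality (\ref{one}) says that $|w|\ge\exp(p/(C\log n))$. It applies to all $p$-torsion, including that in degrees where $\pi_{n+1}(S^2)$ is unknown. A nontrivial element of $R$ involves every basis element, so $|w|\ge n$. Hence
$$|w|\ge\exp\sqrt{p/C}$$
independently of $n$. The value $n=2p-1$ in (\ref{two}) is the first at which $p$-torsion occurs \cite{serre}.

The only earlier lower bounds known to us are those for arbitrary nontrivial Brunnian words \cite{gg,fa}. Such bounds cannot be more than quadratic in $n$, because balanced commutators give nontrivial elements of $R$ of length $O(n^2)$; see \cite{demaine}.

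We deduce (\ref{one}) from a result about arbitrary finite complexes, Theorem \ref{compress}. It says that a homotopy class represented by a short word factors through a highly connected complex of small dimension.

Several of our tools come from other subjects. The rank argument in Section 2 is of the kind used by Nisan \cite{nisan} for the noncommutative determinant. In Section 3 we add an entropy term to a function in order to keep its Morse indices small. This was suggested by the mean-field approximations of \cite{cd,eldan}. The closest topological result we know of is the topological Figiel--Lindenstrauss--Milman theorem of \cite{frick}, which concerns triangulations of projective spaces, and we claim no priority for this way of bounding a dimension. The passage from a word to a space on which such a function can be used, and the consequences for homotopy groups, appear to be new.

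The proof of (\ref{two}) is algebraic, and we give it first.

\section{The case $n=2p-1$}

The groups $F_n$ form Milnor's simplicial group $F[S^1]$, in which the face $d_i$ kills $y_i$ and renumbers the other generators. Its Moore cycles in degree $n$ form the group $R$, and its boundaries form $[[R]]$ \cite{wu}. We write $\gamma_k$ for the terms of the lower central series.

\begin{theorem}\label{nil}
Let $n\ge3$. If $w\in R$ and $w\notin[[R]]\,\gamma_{n+2}F$, then
$$|w|+1\ge\frac1{6n^2(n+1)}\binom{n+1}{\lfloor (n+1)/2\rfloor}.$$
\end{theorem}

\noindent{\bf Notation.} Let $K$ be the abelianization of $F[S^1]$, a simplicial abelian group of type $K(\Z,1)$. Let $Y_i\in K_n$ be the class of $y_i$, so that $Y_0=-(Y_1+\cdots+Y_n)$. We regard elements of $K_n^{\otimes k}$ as noncommutative polynomials of degree $k$ in $Y_1,\ldots,Y_n$.

In degree $n$ the Moore complex $\bigcap_{i\ge1}\ker d_i$ of $K^{\otimes k}$ is spanned by the monomials that involve all of $Y_1,\ldots,Y_n$. Its differential $d_0$ replaces each $Y_i$ by $Y_{i-1}$. By the Eilenberg--Zilber theorem its homology is $\Z$, concentrated in degree $k$. There are no chains in degree $k+1$, so the cycles in degree $k$ are the multiples of
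$$\Alt_k=\sum_\sigma \mathrm{sgn}(\sigma)\,Y_{\sigma(1)}\cdots Y_{\sigma(k)}.$$

For $0<a<k$ let $\nabla_a\colon K^{\otimes k}\to K^{\otimes a}\otimes K^{\otimes(k-a)}=K^{\otimes k}$ be the corresponding component of the coproduct for which $K$ is primitive. It is a sum of $\binom ka$ permutations of the tensor factors, and so acts on the Moore complex. By Friedrichs' criterion, a homogeneous polynomial is a Lie element if and only if every $\nabla_a$ kills it. This holds over $\Z$ because the free Lie ring is an additive direct summand of the tensor ring. Since $\sum_{1\le i<j\le k}(-1)^{i+j-3}=\lfloor k/2\rfloor$, we have
\begin{equation}\label{alt}\nabla_2\Alt_k=\lfloor k/2\rfloor\,\Alt_k\qquad(k\ge3).\end{equation}

Let $\mu$ be the Magnus expansion, given by $\mu(y_i)=1+Y_i$ for $1\le i\le n$. If $1\ne w\in R$, every monomial of $\mu(w)-1$ involves all the variables. The lowest term is a Lie element and a Moore cycle. For $n\ge3$ it cannot have degree $n$, by (\ref{alt}). Thus $R\le\gamma_{n+1}F$.

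\begin{lemma}\label{dense}
If $w$ is as in Theorem \ref{nil}, then the part $\ell$ of $\mu(w)$ of degree $n+1$ contains at least $(n-1)!/2$ monomials.
\end{lemma}

\pf Put $m=n+1$, and suppose that $\ell$ contains $N<(n-1)!/2$ monomials. Since $\pi_n(K^{\otimes m})=0$, we have $\ell=d_0u$ for a multilinear polynomial $u$ in $m$ variables. Writing the coefficients of $u$ as $\mathrm{sgn}(\sigma)\varphi(\sigma)$, this reads
$$\ell=\sum_\sigma\mathrm{sgn}(\sigma)\,\varphi(\sigma)\,Y_{\sigma(0)}\cdots Y_{\sigma(n)},\qquad Y_0=-(Y_1+\cdots+Y_n).$$
A monomial in which $Y_i$ is repeated comes from exactly two permutations, $\sigma$ and $(0\,i)\sigma$. Its coefficient is $\pm\bigl(\varphi(\sigma)-\varphi((0\,i)\sigma)\bigr)$. So there are $2N$ pairs $(i,\sigma)$ with $\varphi(\sigma)\neq\varphi((0\,i)\sigma)$.

The cycle decomposition expresses any permutation $\tau$ as a product of transpositions $(0\,i)$ in which each $i$ occurs at most twice. Hence, for fixed $\tau$, at most $4N$ permutations $\sigma$ satisfy $\varphi(\sigma)\ne\varphi(\tau\sigma)$. Averaging over $\tau$, we find $\sigma_0$ such that $\varphi$ differs from $\varphi(\sigma_0)$ at no more than $4N$ points. After subtracting the cycle $\varphi(\sigma_0)\Alt_m$, we may assume that $u$ contains at most $4N$ monomials.

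Now $d_0\nabla_au=\nabla_a\ell=0$, so $\nabla_au=c_a\Alt_m$ for some integers $c_a$. For $a=1,2$ the left side contains at most $4N\binom m2<m!$ monomials. Therefore $c_1=c_2=0$. For $3\le a<m$, apply $\nabla_2$ to the first $a$ tensor factors of $\nabla_au$. The result is $c_a\lfloor a/2\rfloor\Alt_m$, and it vanishes by coassociativity since $\nabla_2u=0$. So all the $c_a$ vanish.

Thus $u$ is an integral combination of multilinear Lie monomials. The corresponding product $v$ of group commutators in $y_0,\ldots,y_n$ lies in $[[R]]$, and $wv^{-1}\in\gamma_{n+2}F$. This contradicts the hypothesis on $w$. \qed

\noindent{\bf Proof of Theorem \ref{nil}.}
Let $\partial_i$ be the linear operator on power series that deletes an initial $Y_i$ and kills all other monomials. Then $\partial_i(fg)=(\partial_if)g+f(0)\partial_ig$, while $\partial_i\mu(y_i)=1$ and $\partial_i\mu(y_i^{-1})=-\mu(y_i^{-1})$. It follows that the expansions of the $|w|+1$ suffixes of $w$ span a space invariant under all the $\partial_i$. Let $H$ be the matrix, indexed by pairs of monomials $(\xi,\eta)$, whose entry is the coefficient of $\xi\eta$ in $\mu(w)$. Its rows lie in this space, so its rank is at most $|w|+1$.

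Put $a=\lfloor(n+1)/2\rfloor$ and $b=n+1-a$. By Lemma \ref{dense}, at least $(n-1)!/(6n)$ monomials of $\ell$ have the same repeated variable and the same number of occurrences of it in the first $a$ places. Classify these monomials by the set $A$ of other variables in the first $a$ places. Each class has at most $a!\,b!$ members.

From each class choose a monomial $\xi_A\eta_A$, with $\xi_A$ of degree $a$. The sets $A$ have equal size. So for $A\ne A'$ the monomial $\xi_A\eta_{A'}$ omits a variable, and its coefficient is zero. We obtain a nonsingular diagonal submatrix of $H$, whence
$$|w|+1\ge\frac{(n-1)!}{6n\,a!\,b!}=\frac1{6n^2(n+1)}\binom{n+1}a.$$ \qed

\noindent{\bf Proof of (\ref{two}).}
The inequality is trivial for $p=2$, so let $p$ be odd. The $p$-component of $\pi_{2p}(S^2)$ is $\Z/p$ \cite{serre}. It has filtration exactly $2p$ in the lower central series spectral sequence of $F[S^1]$, where $E^1_{2p,2p-1}=E^\infty_{2p,2p-1}=\Z/p$; see \cite{bm} and \cite[\S4]{mik}. Hence, for $n=2p-1$, the cycles in $\gamma_{2p+1}F$ represent elements of order prime to $p$. So $w\notin[[R]]\gamma_{n+2}F$, and Theorem \ref{nil} applies. \qed

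\section{The case of arbitrary $n$}

In higher degrees $p$-torsion can lie very deep in the lower central series, and the leading term of a word is of no help. We use a topological argument instead.

\begin{definition}
A simplicial graph $\Gamma$ is a diagram $A^0\leftarrow E\rightarrow A^1$ of simplicial sets. In degree $n$ it is a bipartite graph $\Gamma_n$ with edge set $E_n$. Its realization $|\Gamma|$ is the double mapping cylinder of $|A^0|\leftarrow|E|\rightarrow|A^1|$. It is finite if the three simplicial sets have finitely many nondegenerate simplices.
\end{definition}

We assume that every $\Gamma_n$ is connected, and fix a base vertex in $A^0_0$. The groups $G_n=\pi_1\Gamma_n$ form a simplicial group $G$. It acts freely on the simplicial graph $\tilde\Gamma$ of universal covers, so $|\tilde\Gamma|\to|\Gamma|$ is a fibration with fibre $|G|$. Each $\tilde\Gamma_n$ is a tree, so $|\tilde\Gamma|$ is contractible. The connecting map is therefore an isomorphism $\pi_{n+1}|\Gamma|\cong\pi_nG$.

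\begin{theorem}\label{compress}
Let $\Gamma$ be a finite simplicial graph, let $X=|\Gamma|$, and let $j\ge2$. There is a constant $C$, depending only on $\Gamma$ and $j$, with the following property. Suppose that $n\ge j$ and that $\alpha\in\pi_{n+1}(X)$ is represented by a Moore cycle $w\in G_n$ which is a loop of $L\ge2$ edges. Then $\alpha$ factors up to homotopy as
$$S^{n+1}\longrightarrow U\longrightarrow X,$$
where $U$ is a $j$-connected finite complex of dimension at most $C\log n\,\log(nL)$.
\end{theorem}

We shall define a space $V$ and a map $f\colon V\to X$, and prove three lemmas. The first lifts $\alpha$ to $V$. The second compresses the lift into a complex of small dimension. The third shows that $f$ is trivial on complexes of dimension $j$.

\medskip
\noindent{\bf Constants.} Regard $\Delta^n$ as the set of probability vectors on $[n]=\{0,\ldots,n\}$, and write $\Delta^S$ for the face spanned by $S\subseteq[n]$. Put
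$$\|t-t'\|=\max_k\Bigl|\sum_{i\le k}(t_i-t'_i)\Bigr| .$$
Embed the finite complex $X$ in a Euclidean space, with diameter at most $1$. Choose $\lambda>0$ and a retraction $\rho$ of the $\lambda$-neighbourhood of $X$ onto $X$.

An edge $x\in E_n$ gives a map $\Delta^n\times[0,1]\to X$, $(t,h)\mapsto[x(t),h]$. Now $x$ is a degeneracy of one of finitely many simplices, and a degeneracy replaces $t$ by its sums over consecutive intervals. Hence there is $0<\delta<1$, independent of $n$ and $x$, such that
\begin{equation}\label{equi}
\bigl|[x(t),h]-[x(t'),h']\bigr|\le\lambda/10\quad\mbox{if}\quad\|t-t'\|\le2\delta,\ \ |h-h'|\le\delta .
\end{equation}

A {\it sample} from $t$ is a list $I$ of independent points of $[n]$, each with distribution $t$. Let $t_I\in\Delta^n$ be its empirical distribution. For a sample of size $s$, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{dkw} bounds the probability that $\|t_I-t\|>\delta$ by an absolute constant times $e^{-2s\delta^2}$. Fix $s$ so that this bound is at most $1/4$, and put $r=js$.

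Let $b$ be the number of chains of nonempty faces of a $j$-simplex. Given $\epsilon$, define $\epsilon_0=4\epsilon$ and $\epsilon_l=2b(\epsilon_{l-1}+\epsilon)$. Fix $\epsilon>0$ so small that $\epsilon_j<1$, $\epsilon\le\delta$ and $\epsilon\le\lambda/20$.

These constants depend only on $\Gamma$ and $j$. If $n<r$, the theorem holds with $U=S^{n+1}$. From now on we assume $n\ge r$.

\medskip
\noindent{\bf The space $V$.} Lift $w$ to a path in the tree $\tilde\Gamma_n$ from the base vertex $v$ to $wv$. Number its edges $e=1,\ldots,L$ in order. Edge $e$ gives a map $\tilde P_e\colon\Delta^n\times[0,1]\to|\tilde\Gamma|$, and we write $P_e$ for its projection to $X$.

A nonempty set $S\subseteq[n]$ determines a face map $\tilde\Gamma_n\to\tilde\Gamma_{|S|-1}$. We define three equivalence relations on $\{1,\ldots,L\}$, indexed by a {\it type} $\kappa\in\{\circ,0,1\}$. We say that $e,e'$ {\it agree on $S$ in type $\circ$} if they have the same image under this face map. For $\kappa=0,1$ we say that they {\it agree on $S$ in type $\kappa$} if their images have the same endpoint over $A^\kappa$. Agreement on $S$ implies agreement on its nonempty subsets, and agreement in type $\circ$ implies agreement in the other two types.

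The type of a height $h\in[0,1]$ is $h$ if $h\in\{0,1\}$, and is $\circ$ otherwise. Then
\begin{equation}\label{agree}
\tilde P_e(t,h)=\tilde P_{e'}(t,h)\quad\mbox{if $t\in\Delta^S$ and $e,e'$ agree on $S$ in the type of $h$.}
\end{equation}

Let $d^\kappa_t(e,e')$ be the probability that $e,e'$ fail to agree in type $\kappa$ on a sample of size $r$ from $t$. This is a pseudometric on $\{1,\ldots,L\}$. Let $\Pi$ be the simplex of probability vectors $q$ on $\{1,\ldots,L\}$. On $\Delta^n\times\Pi$ define
$$D^\kappa(t,q)=\sum_{e,e'}q_eq_{e'}\,d^\kappa_t(e,e').$$
Note that $D^0,D^1\le D^\circ$. For subsets $Q_\kappa$ of $\Delta^n\times\Pi$ with $Q_\circ\subseteq Q_0\cap Q_1$, write
$$\Cyl(Q_\kappa)=\bigl(Q_0\times\{0\}\bigr)\cup\bigl(Q_\circ\times[0,1]\bigr)\cup\bigl(Q_1\times\{1\}\bigr).$$
We set
$$V=\Cyl(\{D^\kappa<\epsilon\}),\qquad M(t,q,h)=\sum_eq_eP_e(t,h),$$
where the sum is taken in the ambient Euclidean space.

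Let $h$ have type $\kappa$. If $d_t^\kappa(e,e')<1/2$, then $e,e'$ agree in type $\kappa$ on some sample $I$ of size $s$ with $\|t_I-t\|\le\delta$. So $|P_e(t,h)-P_{e'}(t,h)|\le\lambda/5$, by (\ref{equi}) and (\ref{agree}). Markov's inequality now gives
\begin{equation}\label{centre}
|M(t,q,h)-P_e(t,h)|\le\lambda/5+2\epsilon\quad\mbox{if}\quad\sum_{e'}q_{e'}\,d^\kappa_t(e,e')<\epsilon .
\end{equation}
At each point of $V$ some $e$ satisfies this condition. Therefore $f=\rho M\colon V\to X$ is defined.

\begin{lemma}\label{sphere}
There is a subspace $Z\subseteq\Cyl(\{D^\kappa=0\})$, homotopy equivalent to $S^{n+1}$, on which $f$ represents $\pm\alpha$.
\end{lemma}

\pf For a nonempty proper subset $S\subset[n]$, let $B_S\subseteq\Pi\times[0,1]$ consist of the points $(q,h)$ such that all edges in the support of $q$ agree on $S$ in the type of $h$. This is a double mapping cylinder of disjoint unions of simplices. There is one simplex for each edge and each vertex of the image of our path in $\tilde\Gamma_{|S|-1}$. That image is a tree, so $B_S$ is contractible. Moreover $B_S\subseteq B_{S'}$ when $S'\subseteq S$.

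Identify each edge $e$ with a vertex of $\Pi$. Form an arc $B\subseteq\Pi\times[0,1]$ from the segments $\{e\}\times[0,1]$, together with the segments joining $e$ to $e+1$ at the height of their common vertex ($1\le e<L$). Let $J$ be the segment joining $L$ to $1$ at height $0$. All proper faces of $w$ are trivial, so $B\cup J\subseteq B_S$ for every $S$. Put
$$Z'=(\Delta^n\times B)\cup\bigcup_S(\Delta^S\times B_S),\qquad Z=Z'\cup(\Delta^n\times J).$$
A sample of size $r\le n$ is a proper subset of $[n]$. It follows that $Z\subseteq\Cyl(\{D^\kappa=0\})$.

Build $Z'$ from $\Delta^n\times B$ by adding the pieces $\Delta^S\times B_S$ in order of increasing $|S|$. Each piece is attached along $(\Delta^S\times B)\cup(\partial\Delta^S\times B_S)$. It deformation retracts onto this subcomplex, because $B\subseteq B_S$ is a homotopy equivalence. So $Z'$ is contractible. Since $Z$ is obtained from it by attaching the cell $\Delta^n\times J$, we have $Z\simeq S^{n+1}$.

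On $Z$ we have $f(t,q,h)=P_e(t,h)$ for any $e$ in the support of $q$. In particular $f$ is constant on $\Delta^n\times J$. By (\ref{agree}), the maps $\tilde P_e$ define a lift of $f|Z'$ to $|\tilde\Gamma|$. This lift sends the boundary of $\Delta^n\times J$ into the fibre $|G|$. It does so by the simplex $w$ on $\Delta^n\times\{L\}$, and by the identity element elsewhere. Hence the connecting map takes the class of $f|Z$ to $\pm[w]$. \qed

\begin{lemma}\label{morse}
The inclusion $Z\to V$ factors up to homotopy through a finite complex of dimension $O(\log n\,\log(nL))$.
\end{lemma}

\pf Shrink $\Delta^n\times\Pi$ towards its centre, by so little that each set $\{D^\kappa=0\}$ stays inside $\{D^\kappa\le\epsilon/4\}$ throughout. The shrunken polytope $Q$ lies in the interior. Put $\beta=\epsilon/(8\log(n+1))$ and $\gamma=\epsilon/(8\log L)$. On the interior of $\Delta^n\times\Pi$ define
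\begin{align*}
\Psi(t,q)={}&\beta\Bigl(\log(n+1)+\sum_i t_i\log t_i\Bigr)+\gamma\Bigl(\log L+\sum_e q_e\log q_e\Bigr)\\
&-\nu\Bigl(\sum_i\log t_i+\sum_e\log q_e\Bigr)+\psi(t,q).
\end{align*}
The first line takes values in $[0,\epsilon/4]$. Choose $\nu>0$ and a nonnegative affine function $\psi$ so small that $\Psi\le\epsilon/2$ on $Q$. By Sard's theorem we may also choose $\psi$ so that all three functions $\Phi^\kappa=D^\kappa+\Psi$ are Morse functions. They are proper and satisfy $\Phi^\kappa\ge D^\kappa$.

Take a common regular value $c\in(3\epsilon/4,\epsilon)$, and put $U_\kappa=\{\Phi^\kappa\le c\}$. The shrinking deforms $Z$, within $V$, into the compact subspace $\Cyl(U_\kappa)\subseteq V$. Suppose that all critical points of the $\Phi^\kappa$ have index at most $d$. Then each $U_\kappa$ has the homotopy type of a finite complex of dimension at most $d$ \cite[Theorem 3.5]{milnor}. Their homotopy pushout $\Cyl(U_\kappa)$ has the homotopy type of a finite complex of dimension at most $d+1$. So it remains to bound the indices.

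Fix $\kappa$. The function $1-D^\kappa$ is the restriction of the polynomial
$$A(t,q)=\sum_{i_1,\ldots,i_r}\ \sum_{e,e'}\chi(i_1,\ldots,i_r;e,e')\,t_{i_1}\cdots t_{i_r}\,q_eq_{e'},$$
where $\chi$ is $1$ if $e,e'$ agree in type $\kappa$ on $\{i_1,\ldots,i_r\}$, and is $0$ otherwise. Comparison with $(\sum t_i)^r(\sum q_e)^2$ shows that on $\Delta^n\times\Pi$ we have
$$0\le\frac{\partial^2A}{\partial t_i\partial t_k}\le r^2,\qquad0\le\frac{\partial^2A}{\partial t_i\partial q_e}\le2r.$$
The matrix $(\partial^2A/\partial q_e\partial q_{e'})$ is twice an average of matrices of equivalence relations. It is therefore positive semidefinite, with diagonal entries $2$.

At an interior point write tangent vectors as $\dot t_i=\xi_i\sqrt{t_i/\beta}$ and $\dot q_e=\eta_e\sqrt{q_e/\gamma}$. The Hessian of $\Psi$ is then at least $|\xi|^2+|\eta|^2$. In these coordinates write the Hessian of $A$ as $H_1+H_2$, where $H_2$ is its $\eta\eta$ block. Since $\sum t_i=\sum q_e=1$, we get
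$$\mathrm{tr}(H_1^2)\le\frac{r^4}{\beta^2}+\frac{8r^2}{\beta\gamma},\qquad H_2\ge0,\qquad\mathrm{tr}(H_2)=\frac2\gamma .$$
At most $4\,\mathrm{tr}(H_1^2)$ eigenvalues of $H_1$, and at most $2\,\mathrm{tr}(H_2)$ eigenvalues of $H_2$, are $\ge1/2$. The Hessian of $\Phi^\kappa=1-A+\Psi$ is positive definite on the tangent vectors orthogonal to the corresponding eigenvectors. Hence every index is at most
$$d=\frac{4r^4}{\beta^2}+\frac{32r^2}{\beta\gamma}+\frac4\gamma=O(\log n\,\log(nL)).$$ \qed

\begin{lemma}\label{lift}
If $Y$ is a finite simplicial complex of dimension at most $j$, then the composite of any map $Y\to V$ with $f$ is null-homotopic.
\end{lemma}

\pf We show that the composite lifts, up to homotopy, to the contractible space $|\tilde\Gamma|$.

Write the given map as $y\mapsto(t(y),q(y),h(y))$. Subdivide $Y$ so that on each closed simplex $h$ varies by at most $\delta$, while $t$ and $q$ vary by at most $\epsilon/r$ and $\epsilon$ respectively in the $\ell^1$-norm. Moving $y$ within a simplex then changes the law of a sample of size at most $r$ from $t(y)$ by at most $\epsilon$ in total variation.

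Give a closed simplex $\sigma$ type $0$ or $1$ if $h$ takes that value on $\sigma$, and type $\circ$ otherwise. A face of a simplex of type $\kappa$ has type $\kappa$ or $\circ$. If $\sigma$ has type $\kappa$, choose a point $y_\sigma\in\sigma$ whose height has type $\kappa$, and write $(t_\sigma,q_\sigma,h_\sigma)$ for its image in $V$. Choose an edge $e_\sigma$ with
$$\sum_e(q_\sigma)_e\,d^\kappa_{t_\sigma}(e_\sigma,e)<\epsilon .$$
For a face $\sigma'$ of $\sigma$, the same sum with $e_{\sigma'}$ in place of $e_\sigma$ is less than $3\epsilon$. The triangle inequality gives
\begin{equation}\label{near}d^\kappa_{t_\sigma}(e_{\sigma'},e_\sigma)<4\epsilon=\epsilon_0 .\end{equation}

We next choose, for each $\sigma$, a list $I_\sigma$ of $s$ points of $[n]$. For a chain $\tau=(\sigma_0<\cdots<\sigma_l)$ with $l\ge1$, let $\phi(\tau)$ be the probability that $e_{\sigma_0}$ and $e_{\sigma_1}$ fail to agree, in the type of $\sigma_1$, on the set
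$$I_{\sigma_1}\cup\cdots\cup I_{\sigma_l}\cup I .$$
Here the lists $I_{\sigma_i}$ are fixed, and $I$ is a sample of size $(j-l)s$ from $t_{\sigma_l}$. We claim that the lists can be chosen so that, for all $\sigma$ and $\tau$,
\begin{equation}\label{choice}\|t_{I_\sigma}-t_\sigma\|\le\delta,\qquad\phi(\tau)\le\epsilon_l .\end{equation}

Use induction on $\dim\sigma$, and let $I_\sigma$ be a sample of size $s$ from $t_\sigma$. For a chain $\tau$ ending in $\sigma_l=\sigma$, the expectation of $\phi(\tau)$ is at most $\epsilon_{l-1}+\epsilon$. For $l=1$ this follows from (\ref{near}). For $l>1$ it follows from the bound for the chain $\sigma_0<\cdots<\sigma_{l-1}$, on replacing $t_{\sigma_{l-1}}$ by $t_\sigma$. By Markov's inequality, $\phi(\tau)>\epsilon_l$ with probability at most $1/(2b)$. At most $b$ chains end in $\sigma$, and the first condition in (\ref{choice}) fails with probability at most $1/4$. So a suitable $I_\sigma$ exists, which proves the claim.

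Since $\phi(\tau)<1$, the edges $e_{\sigma_0}$ and $e_{\sigma_1}$ agree on $I_{\sigma_1}\cup\cdots\cup I_{\sigma_l}$ in the type of $\sigma_1$.

Now define $g\colon Y\to|\tilde\Gamma|$ on the barycentric subdivision. On the simplex belonging to a chain $\sigma_0<\cdots<\sigma_l$, with barycentric coordinates $\theta_0,\ldots,\theta_l$, put
$$g=\tilde P_{e_{\sigma_0}}(\bar t,\bar h),\qquad\bar t=\sum_i\theta_i\,t_{I_{\sigma_i}},\qquad\bar h=\sum_i\theta_i\,h_{\sigma_i}.$$
Compatibility with the faces $\theta_i=0$ is clear for $i\ge1$. On the face $\theta_0=0$, the point $\bar t$ is supported on $I_{\sigma_1}\cup\cdots\cup I_{\sigma_l}$. If $\sigma_1$ has type $\circ$, then (\ref{agree}) lets us replace $e_{\sigma_0}$ by $e_{\sigma_1}$ at every height. If $\sigma_1$ has type $\kappa\in\{0,1\}$, so do $\sigma_2,\ldots,\sigma_l$. Then $\bar h=\kappa$, and (\ref{agree}) applies again. Thus $g$ is well defined and continuous.

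Let $y$ lie in the simplex of this chain. Then $\|\bar t-t_{\sigma_0}\|\le2\delta$ and $|\bar h-h_{\sigma_0}|\le\delta$. By (\ref{equi}) and (\ref{centre}), the distances between consecutive points in the list
$$P_{e_{\sigma_0}}(\bar t,\bar h),\qquad P_{e_{\sigma_0}}(t_{\sigma_0},h_{\sigma_0}),\qquad M(y_{\sigma_0}),\qquad M(y)$$
are at most $\lambda/10$, $\lambda/5+2\epsilon$ and $\lambda/10+\epsilon$. Their sum is less than $\lambda$. Applying $\rho$ to the segment joining the first and last points gives a homotopy from the projection of $g$ to the given composite. \qed

\noindent{\bf Proof of Theorem \ref{compress}.}
By Lemmas \ref{sphere} and \ref{morse}, $\alpha$ factors as $S^{n+1}\to U'\to V\to X$, where $U'$ is a finite complex of dimension $O(\log n\log(nL))$. We may take $U'$ to be a simplicial complex. By Lemma \ref{lift}, the map $U'\to X$ extends over the complex $U$ obtained by attaching a cone on the $j$-skeleton of $U'$. This complex is $j$-connected. \qed

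\noindent{\bf Proof of (\ref{one}).}
Let $A^0$ and $A^1$ be points, and let $E=\Delta[1]/\partial\Delta[1]$. Then $|\Gamma|=S^2$. The graph $\Gamma_n$ has edges $x_0,\ldots,x_n$, and $d_i$ identifies $x_i$ with $x_{i+1}$, where $x_{n+1}=x_0$. Setting $y_i=x_ix_{i+1}^{-1}$ identifies $G$ with $F[S^1]$. The word $w$ becomes a loop of $2|w|$ edges.

Apply Theorem \ref{compress} with $j=3$. Since $|w|\ge n$, the class of $w$ factors through a $3$-connected complex $U$ of dimension at most $C\log n\log|w|$.

The groups $\pi_i(S^2)\otimes\Z_{(p)}$ vanish for $4\le i<2p$ \cite{serre}. If $\dim U<2p$, obstruction theory shows that every map from $U$ to the localization $S^2_{(p)}$ is null-homotopic. The class of $w$ would then have order prime to $p$. Hence $2p\le\dim U$. \qed

\section{Group-theoretical applications}

Ellis and Mikhailov \cite[\S4]{em} use Serre's theorem to exclude torsion at large primes from groups such as $F_n/[[R]]$. Their bound on the primes is linear in $n$. Among elements of polynomial length the bound drops to $O(\log^2n)$.

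\begin{corollary}
Let $n\ge3$. If a word $w\in F_n$ has finite order divisible by the prime $p$ in $F_n/[[R]]$, then $p\le C\log n\log|w|$.
\end{corollary}

\pf The group $F/R$ embeds in the product of the free groups $F/R_i$, and so is torsion free. Hence $w\in R$, and Theorem \ref{main} applies. \qed

The next statement involves only commutator calculus.

\begin{corollary}
There is an absolute constant $C'$ such that, for $n\ge3$ and $1\neq w\in R_0\cap\cdots\cap R_n$, some power $w^k$ with $1\le k\le|w|^{C'\log n}$ lies in the symmetric commutator subgroup $[[R]]$.
\end{corollary}

\pf We have $\pi_{n+1}(S^2)\cong\pi_{n+1}(S^3)$. The $2$-component of this group is killed by $4$ \cite{james}, and for odd $p$ its $p$-component is killed by $p$ \cite{selick}. Put $x=C\log n\log|w|$. By Theorem \ref{main} the order of $w$ divides $2\prod_{p\le x}p$, which is at most $2\cdot4^x$. \qed

\section{Other spaces}

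Let $X$ be a finite reduced simplicial set. Kan's loop group $GX$ \cite{kan} is generated in degree $n$ by symbols $\bar x$ for $x\in X_{n+1}$, with $\overline{s_0x}=1$ for $x\in X_n$. It satisfies $\pi_n(GX)\cong\pi_{n+1}(X)$.

This group comes from a finite simplicial graph. Let $A^0$ be a point and let $A^1=X$. Let $E_n=X_{n+1}$, with operators $d_{i+1}$ and $s_{i+1}$, and map $E$ to $X$ by $d_0$. Since $E$ is contractible, $|\Gamma|\simeq|X|$. The edges in $s_0X_n$ form a maximal tree of $\Gamma_n$, and $\bar x$ is the loop $x\,(s_0d_0x)^{-1}$ of two edges. So Theorem \ref{compress} applies to words in $GX$ for every such $X$.

A simply connected finite complex is {\it rationally elliptic} if $\pi_*(X)\otimes\mathbb Q$ is finite-dimensional. Spheres of dimension at least two and simply connected homogeneous spaces of compact Lie groups are examples.

\begin{corollary}
Let $X$ be a finite reduced simplicial set which is simply connected and rationally elliptic. Choose $j\ge2$ with $\pi_i(X)\otimes\mathbb Q=0$ for $i>j$. There is a constant $C_X$ with the following property. If $n\ge j$ and a Moore cycle of length $L\ge1$ in $(GX)_n$ represents an element of order divisible by the prime $p$, then
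$$p\le C_X\,\log n\,\log(nL).$$
\end{corollary}

\pf McGibbon and Wilkerson \cite{mcw} proved that, for all sufficiently large $p$, the space $\Omega X$ is $p$-equivalent to a finite (possibly empty) product of odd spheres and loop spaces of odd spheres. For such $p$, Serre's theorem gives $\pi_i(X)\otimes\Z_{(p)}=0$ for $j<i<2p$. Now argue as in the proof of (\ref{one}). The finitely many remaining primes are absorbed by $C_X$. \qed

Two questions remain open. First, we have no matching upper bound, and do not know whether Serre's element has a representative of length $e^{O(p)}$. Second, Theorem \ref{main} gives nothing for a fixed prime as $n$ grows. We do not know whether every nontrivial element of $\pi_{n+1}(S^2)$, including the $2$-primary ones, needs a word of length superpolynomial in $n$.

\begin{thebibliography}{99}\small
\bibitem{bm} L. Bartholdi and R. Mikhailov, Group and Lie algebra filtrations and homotopy groups of spheres, arXiv:1805.10894.
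\bibitem{cd} S. Chatterjee and A. Dembo, Nonlinear large deviations, {\it Adv. Math.} 299 (2016), 396--450.
\bibitem{demaine} E. D. Demaine, M. L. Demaine, Y. N. Minsky, J. S. B. Mitchell, R. L. Rivest and M. P\u atra\c scu, Picture-hanging puzzles, arXiv:1203.3602.
\bibitem{dkw} A. Dvoretzky, J. Kiefer and J. Wolfowitz, Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator, {\it Ann. Math. Statist.} 27 (1956), 642--669.
\bibitem{eldan} R. Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, {\it Geom. Funct. Anal.} 28 (2018), 1548--1596.
\bibitem{em} G. Ellis and R. Mikhailov, A colimit of classifying spaces, {\it Adv. Math.} 223 (2010), 2097--2113; section numbers refer to arXiv:0804.3581.
\bibitem{frick} F. Frick et al., Superpolynomial lower bounds for vertex numbers of real projective space triangulations via a topological Figiel--Lindenstrauss--Milman theorem, preprint, 2026.
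\bibitem{fa} R. Fulek and S. Avvakumov, A note on a picture-hanging puzzle, arXiv:1812.06335.
\bibitem{gg} P. Gartside and S. Greenwood, Brunnian links, {\it Fund. Math.} 193 (2007), 259--276.
\bibitem{james} I. M. James, On the suspension sequence, {\it Ann. of Math.} 65 (1957), 74--107.
\bibitem{kan} D. M. Kan, A combinatorial definition of homotopy groups, {\it Ann. of Math.} 67 (1958), 282--312.
\bibitem{mcw} C. A. McGibbon and C. W. Wilkerson, Loop spaces of finite complexes at large primes, {\it Proc. Amer. Math. Soc.} 96 (1986), 698--702.
\bibitem{mik} R. Mikhailov, Homotopy patterns in group theory, arXiv:2111.00737.
\bibitem{mw} R. Mikhailov and J. Wu, Combinatorial group theory and the homotopy groups of finite complexes, {\it Geom. Topol.} 17 (2013), 235--272.
\bibitem{milnor} J. Milnor, {\it Morse Theory}, Ann. of Math. Studies 51, Princeton, 1963.
\bibitem{nisan} N. Nisan, Lower bounds for non-commutative computation, {\it Proc. 23rd ACM Symposium on Theory of Computing} (1991), 410--418.
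\bibitem{selick} P. Selick, Odd primary torsion in $\pi_k(S^3)$, {\it Topology} 17 (1978), 407--412.
\bibitem{serre} J.-P. Serre, Homologie singuli\`ere des espaces fibr\'es, {\it Ann. of Math.} 54 (1951), 425--505.
\bibitem{wu} J. Wu, Combinatorial descriptions of homotopy groups of certain spaces, {\it Math. Proc. Cambridge Philos. Soc.} 130 (2001), 489--513.
\end{thebibliography}

\end{document}
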